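# A sharp gap between the colength and the Buchsbaum–Rim multiplicity of a parameter module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\subset F=A^r$ be a parameter module over a Noetherian local ring $A$ of dimension $d$. Hayasaka and Hyry proved that $\ell(F/N)\ge e(F/N)+1$ if $A$ is not Cohen–Macaulay. We replace $1$ by the best possible constant, which is $\min\{r,d-1\}$ for $d\ge2$ and $r$ for $d=1$. We also strengthen their lower bound for the whole Buchsbaum–Rim function. This proves the conjecture of Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos that an unmixed ring with $e_1(F/N)=0$ is Cohen–Macaulay. Finally, we compute $\ell(F/N)-e(F/N)$ over Buchsbaum rings, answering a question of Hayasaka and Hyry.

## 1. Introduction

All rings are commutative and Noetherian. Let $(A,\mathfrak m,k)$ be a local ring of dimension $d\ge1$, let $F=A^r$ with $r\ge1$, and put $n=d+r-1$. A *parameter module* is a submodule $N\subseteq\mathfrak mF$ of finite colength with $n$ minimal generators. Let $I(N)$ be the zeroth Fitting ideal of $F/N$, and let $N^\nu$ be the image of $\operatorname{Sym}^\nu N$ in $S_\nu=\operatorname{Sym}^\nu F$. For $\nu\gg0$,
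$$\ell(S_\nu/N^\nu)=\sum_{i=0}^{n}(-1)^ie_i(F/N)\binom{\nu+n-1-i}{n-i},$$
and $e(F/N)=e_0(F/N)$ is the Buchsbaum–Rim multiplicity. For $\nu\ge1$ put
$$\Delta_N(\nu)=\ell(S_\nu/N^\nu)-e(F/N)\binom{\nu+n-1}{n}.$$
In particular, $\Delta_N(1)=\ell(F/N)-e(F/N)$.

### Previously known results

If $A$ is Cohen–Macaulay, then $\Delta_N(\nu)=0$. This is due to Buchsbaum and Rim [BR] for $\nu=1$, and to Brennan, Ulrich and Vasconcelos [BUV] in general.

Hayasaka and Hyry [HH1, Theorem 1.3] proved that $\ell(F/N)\ge e(F/N)$ and $\ell(A/I(N))\ge e(F/N)$, and that either equality forces $A$ to be Cohen–Macaulay. In [HH2] they proved that $\Delta_N(\nu)\ge0$ for all $\nu$, that equality for one $\nu$ forces $A$ to be Cohen–Macaulay, and that $e_1(F/N)\le0$. To my knowledge, $\Delta_N(\nu)\ge1$ is the best general lower bound known over non-Cohen–Macaulay rings.

Two problems have been posed in this setting.

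* Ghezzi, Goto, Hong, Ozeki, Phuong and Vasconcelos [G2, Section 8] conjectured that, for $d\ge2$, the ring $A$ is Cohen–Macaulay if and only if it is unmixed and $e_1(F/N)=0$. Here *unmixed* means that $\dim\widehat A/\mathfrak p=d$ for all $\mathfrak p\in\operatorname{Ass}\widehat A$. The case $r=1$ is the main theorem of [G1].
* At the end of [HH1], Hayasaka and Hyry asked whether, for fixed $r$, the difference $\ell(F/N)-e(F/N)$ is independent of $N$ when $A$ is Buchsbaum.

I know of no earlier solution of either problem in general.

### New results

The following theorems need no assumption on the characteristic or the residue field.

**Theorem A.** *If $A$ is not Cohen–Macaulay, then every parameter module $N\subset A^r$ satisfies*
$$\ell(F/N)\ \ge\ e(F/N)+\begin{cases}\min\{r,d-1\}&\text{if }d\ge2,\\ r&\text{if }d=1.\end{cases}$$
*For every pair $(d,r)$, there is a non-Cohen–Macaulay ring over which equality holds.*

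For the next theorem, let $U$ be the largest ideal of $\widehat A$ whose dimension as a module is less than $d$. Then $\widehat A/U$ is unmixed, and $A$ is unmixed exactly when $U=0$. We use the convention $\dim0=-\infty$.

**Theorem B.** *Let $N\subset A^r$ be a parameter module.*

1. *If $\widehat A/U$ is not Cohen–Macaulay, then for every $\nu\ge1$,*
$$\ell(S_\nu/N^\nu)\ \ge\ e(F/N)\binom{\nu+n-1}{n}+\binom{\nu+n-2}{n-1}.$$
2. *If $\widehat A/U$ is Cohen–Macaulay and $s=\dim U\ge0$, then $\Delta_N(\nu)\ge\binom{\nu+s-1}{s}\binom{\nu+r-1}{r-1}$ for every $\nu\ge1$. Moreover, $\Delta_N$ is eventually a polynomial of degree exactly $s+r-1$.*
3. *One has $e_1(F/N)=0$ if and only if $\widehat A/U$ is Cohen–Macaulay and $\dim U\le d-2$. In particular, the conjecture of [G2] is true.*

Recall that $A$ is *generalized Cohen–Macaulay* if $H^i_{\mathfrak m}(A)$ has finite length for all $i<d$.

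**Theorem C.** *Fix $r,\nu\ge1$, and put*
$$\beta_1=\binom{\nu+n-1}{n-1},\qquad \beta_j=\binom{r+j-3}{r-1}\binom{\nu+n-1}{d-j}\binom{\nu+r+j-3}{\nu-1}\quad(2\le j\le d).$$
*The numbers $\Delta_N(\nu)$ are bounded as $N$ ranges over the parameter modules in $A^r$ if and only if $A$ is generalized Cohen–Macaulay. In that case,*
$$\Delta_N(\nu)\le\sum_{i=0}^{d-1}\Big(\sum_{j=i+1}^d(-1)^{j-i-1}\beta_j\Big)\,\ell(H^i_{\mathfrak m}(A)).\tag{1}$$
*There is an integer $q$, depending only on $A$, such that equality holds whenever $N\subseteq\mathfrak m^qF$. If $A$ is Buchsbaum, equality holds for every $N$.*

*The same statements hold for $\ell(A/I(N))-e(F/N)$, with $\beta_j=\binom{r+j-2}{r-1}\binom n{d-j}$ for $1\le j\le d$.*

### Method

We deform the matrix of $N$ so that an entry becomes a unit. This compares rank $r$ with rank $r-1$, and reduces Theorem B(1) to ideals, where we use [G1]. For Theorem A we show that the generic value of $\ell(F/N)-e(F/N)$ increases strictly with $r$ unless it is a multiple of $d-1$.

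The use of generic acyclicity together with Serre's inequality follows [HH1, HH2]. The divisibility statement was suggested by the regularity lemma for blow-ups of matrix spaces [IQS], which we do not use. Our proof of it is an elementary form of localization at fixed points of a torus.

## 2. Two complexes

The integer $d$ stays fixed, and $n$ always means $d+r-1$. Let $R$ be any ring and let $\varphi:G=R^n\to F=R^r$ be a matrix. Write $I(\varphi)$ for its ideal of maximal minors, and put $W_\nu(\varphi)=\operatorname{coker}(\operatorname{Sym}^\nu\varphi)$.

We use the following standard facts; see [E, Appendix A2.6] and [BV, Section 2]. The Eagon–Northcott complex $E(\psi)$ of a $p\times q$ matrix $\psi$, with $p\le q$, is a finite free complex of length $q-p+1$ with $H_0=R/I(\psi)$. It is acyclic if $\operatorname{grade}I(\psi)\ge q-p+1$. This condition holds if $I(\psi)=R$, and also for a matrix of indeterminates over any coefficient ring.

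Write $\operatorname{Sym}G=R[Y_1,\dots,Y_n]$, and let $\widetilde\varphi$ be $\varphi$ with the row $(Y_1,\dots,Y_n)$ appended. The map $\operatorname{Sym}\varphi:R[Y]\to\operatorname{Sym}F$ makes the last row a linear combination of the others, so it kills $I(\widetilde\varphi)$. We obtain a complex
$$0\to E_{d-1}(\widetilde\varphi)\to\cdots\to E_1(\widetilde\varphi)\to R[Y]\to\operatorname{Sym}F\to0.$$
For $d=1$ only the last two terms occur. For $\nu\ge1$, let $P^\nu(\varphi)$ be the component of degree $\nu$. Its terms are $P^\nu_0=\operatorname{Sym}^\nu F$, $P^\nu_1=\operatorname{Sym}^\nu G$, and, for $2\le j\le d$,
$$P^\nu_j=\bigoplus_{a=0}^{j-2}\ {\textstyle\bigwedge^{r+j-1}}G\otimes D_a(F^*)\otimes{\textstyle\bigwedge^r}F^*\otimes\operatorname{Sym}^{\nu-j+1+a}G,\tag{2}$$
where $D_a$ denotes a divided power. We have $H_0(P^\nu(\varphi))=W_\nu(\varphi)$. For $\nu=1$ only $a=j-2$ contributes, and $P^1(\varphi)$ is the Buchsbaum–Rim complex. (Generic resolutions of $W_\nu$ go back to [BE].)

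The complexes $E(\varphi)$ and $P^\nu(\varphi)$ commute with base change and are functorial for isomorphisms of the map $\varphi$. If $\varphi$ is a degree-preserving map of graded free modules, they inherit the grading.

**Lemma 2.1.** *Let $L$ be $E$ or $P^\nu$.*

1. *The homology of $L(\varphi)$ is supported on $V(I(\varphi))$.*
2. *If $\operatorname{grade}I(\varphi)\ge d$, then $L(\varphi)$ is acyclic.*
3. *Let $r\ge2$, and let $\varphi=\varepsilon\oplus\psi$ be block diagonal, with $\varepsilon$ a unit and $\psi$ of size $(r-1)\times(n-1)$. There are homotopy equivalences*
$$E(\varphi)\simeq E(\psi),\qquad P^\nu(\varphi)\simeq\bigoplus_{j=1}^\nu P^j(\psi).$$
4. *In (3), give weight $1$ to the first basis vectors of $F$ and $G$, and weight $0$ to $R$ and the other basis vectors. Then the homology of $P^1(\varphi)$ is concentrated in weight $0$.*

*Proof.* (1) After localizing at a prime not containing $I(\varphi)$ and changing bases, we have $\varphi=(1_r\mid0)$. Then $E(\varphi)$ is exact. Also, $I(\widetilde\varphi)=(Y_{r+1},\dots,Y_n)$ has grade $d-1$, so $E(\widetilde\varphi)$ resolves $R[Y_1,\dots,Y_r]=\operatorname{Sym}F$. Hence $P^\nu(\varphi)$ is exact.

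(2) The complex has length $d$, so this follows from (1) and the acyclicity lemma.

(3) By base change, we may assume that $R=\mathbb Z[\varepsilon^{\pm1},\psi_{ij}]$, with $\varepsilon$ and the $\psi_{ij}$ indeterminates. By (2), all the complexes are then free resolutions. It remains to note that $I(\varphi)=I(\psi)$ and $W_\nu(\varphi)\cong\bigoplus_{j=1}^\nu W_j(\psi)$.

(4) Over the same ring, $P^1(\varphi)$ resolves a module of weight $0$. Its components of nonzero weight are bounded exact complexes of free modules. They are therefore split exact, and remain exact after base change. ∎

For a bounded complex $L$ in nonnegative degrees with homology of finite length, put
$$\chi(L)=\sum_{j\ge0}(-1)^j\ell(H_j(L)),\qquad \delta(L)=\ell(H_0(L))-\chi(L)=\sum_{j\ge1}(-1)^{j-1}\ell(H_j(L)).$$

Call an $r\times n$ matrix over a local ring *admissible* if its cokernel has finite length. We allow unit entries, and the ring need not have dimension $d$. By Lemma 2.1(1), $\chi$ and $\delta$ are defined for the complexes of an admissible matrix.

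A *parameter matrix* is an admissible matrix over a $d$-dimensional local ring with all entries in the maximal ideal. By the height bound for maximal minors, parameter modules are exactly the images of parameter matrices. If $N=\operatorname{im}\varphi$ is such an image, the theorem of Buchsbaum–Rim and Kirby [BR, K], quoted in [HH1, Theorem 3.2], says that
$$\chi(E(\varphi))=e(F/N).\tag{3}$$

We also need an elementary fact about the case $r=1$.

**Lemma 2.2.** *Let $Q$ be a parameter ideal in a $d$-dimensional local ring $R$. Then $\Delta_Q(\nu)$ is nonnegative and nondecreasing. If $e_1(Q)\ne0$, then $\Delta_Q(\nu)\ge\binom{\nu+d-2}{d-1}$ for all $\nu\ge1$.*

*Proof.* Let $K$ be the residue field. The ring $\operatorname{gr}_Q(R)$ is a quotient of $(R/Q)[Y_1,\dots,Y_d]$. A composition series of $R/Q$ therefore induces a filtration of it with factors $K[Y]/\mathfrak a_i$, where the $\mathfrak a_i$ are homogeneous ideals. Comparing multiplicities shows that exactly $e(Q)$ of these ideals are zero. Hence
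$$\Delta_Q(\nu)=\sum_{\mathfrak a_i\ne0}\dim_K(K[Y]/\mathfrak a_i)_{<\nu}.$$
This proves the first assertion.

If $e_1(Q)\ne0$, this function is eventually a polynomial of degree $d-1$. So some $K[Y]/\mathfrak a_i$ has dimension $d-1$, and some $d-1$ of the variables are algebraically independent in it. Counting their monomials of degree less than $\nu$ gives the bound. ∎

## 3. Deforming a matrix

For a local ring $(R,\mathfrak n)$ and a finite set $Z$ of indeterminates, write $R(Z)=R[Z]_{\mathfrak nR[Z]}$. The extension $R\to R(Z)$ is faithfully flat and preserves lengths, dimension and depth. Also, $R(Z)(Z')=R(Z,Z')$.

We use Serre's results on Koszul homology [Se, Chapter IV and its Appendix II]. Let $y=y_1,\dots,y_l$ lie in the maximal ideal of a local ring $B$, and let $H$ be a finitely generated $B$-module with $\ell(H/yH)<\infty$. Then
$$\chi(K(y;H))=\sum_{\mathfrak p\in\operatorname{Supp}H,\ \dim B/\mathfrak p=l}e(y;B/\mathfrak p)\,\ell(H_{\mathfrak p}).\tag{4}$$
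Moreover, $\delta(K(y;H))\ge0$, with equality if and only if $H_i(y;H)=0$ for all $i>0$.

**Setting.** Let $(R,\mathfrak n)$ be a local ring, let $y=y_1,\dots,y_l$ be indeterminates, and put $B=R[y]_{(\mathfrak n,y)}$. Let $\Phi$ be an $r\times n$ matrix over $B$ whose reduction $\varphi$ modulo $y$ is admissible.

Then $\dim B/I(\Phi)\le l$. Let $\mathcal P$ be the set of primes $\mathfrak p\supseteq I(\Phi)$ with $\dim B/\mathfrak p=l$. These primes are minimal over $I(\Phi)$, so $\mathcal P$ is finite and each localized matrix $\Phi_{\mathfrak p}$ is admissible. Put $e_{\mathfrak p}=e(y;B/\mathfrak p)\ge1$.

**Lemma 3.1.** *In this setting, for $L=E$ or $P^\nu$,*
$$\chi(L(\varphi))=\sum_{\mathfrak p\in\mathcal P}e_{\mathfrak p}\,\chi(L(\Phi_{\mathfrak p})),$$
$$\delta(L(\varphi))=\delta\big(K(y;H_0(L(\Phi)))\big)+\sum_{\mathfrak p\in\mathcal P}e_{\mathfrak p}\,\delta(L(\Phi_{\mathfrak p})).$$

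*Proof.* Since $y$ is a regular sequence on $B$, the double complex $K(y;B)\otimes L(\Phi)$ gives a spectral sequence of modules of finite length,
$$H_i\big(y;H_j(L(\Phi))\big)\ \Longrightarrow\ H_{i+j}(L(\varphi)).\tag{5}$$
Taking Euler characteristics and applying (4) to each $H_j(L(\Phi))$ gives the first formula. For $H=H_0(L(\Phi))$, formula (4) also gives
$$\ell(H_0(L(\varphi)))=\ell(H/yH)=\delta(K(y;H))+\sum_{\mathfrak p\in\mathcal P}e_{\mathfrak p}\,\ell(H_{\mathfrak p}).$$
Subtracting the first formula gives the second. ∎

The next lemma is essentially the inequality of [HH1, HH2]. We prove it because we need it for all admissible matrices.

**Lemma 3.2.** *For every admissible matrix $\varphi$ over a local ring $R$,*
$$\chi(P^\nu(\varphi))=\chi(E(\varphi))\binom{\nu+n-1}{n},\qquad\delta(E(\varphi))\ge0,\qquad\delta(P^\nu(\varphi))\ge0.$$

*Proof.* We use induction on $r$.

Let $r=1$. We may assume that $Q=I(\varphi)$ is a proper ideal, so that $\dim R\le d$. The complex $E(\varphi)$ is a Koszul complex. Its Euler characteristic is $e(Q)$ if $\dim R=d$, and $0$ otherwise. Map $\mathbb Z[X_1,\dots,X_d]$ to $R$ by the entries of $\varphi$. By Lemma 2.1(2),
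$$H_j(P^\nu(\varphi))=\operatorname{Tor}_j^{\mathbb Z[X]}(\mathbb Z[X]/(X)^\nu,R).$$
The module $\mathbb Z[X]/(X)^\nu$ has a filtration with $\binom{\nu+d-1}{d}$ factors $\mathbb Z[X]/(X)$. This gives the formula for $\chi$. The inequalities follow from Lemma 2.2 if $\dim R=d$, and are trivial otherwise.

Let $r\ge2$. If $\varphi$ has a unit entry, it is equivalent to some $1\oplus\psi$. The assertions then follow from Lemma 2.1(3), induction, and the identity $\sum_{j=1}^\nu\binom{j+n-2}{n-1}=\binom{\nu+n-1}{n}$.

Otherwise, form $\Phi$ by adding one indeterminate $y$ to the entry $\varphi_{11}$. The entries of the second row generate an ideal containing $I(\varphi)$. Together with $y+\varphi_{11}$, they therefore generate an ideal primary to the maximal ideal of $B$. So $\Phi_{\mathfrak p}$ has a unit entry for each $\mathfrak p\in\mathcal P$. The assertions hold for these matrices by the previous paragraph, and hence for $\varphi$ by Lemma 3.1. ∎

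Together with (3), this shows that for a parameter matrix $\varphi$ with image $N$,
$$\Delta_N(\nu)=\delta(P^\nu(\varphi)),\qquad \ell(A/I(N))-e(F/N)=\delta(E(\varphi)).\tag{6}$$

**Proposition 3.3.** *In the setting above, assume that $I(\Phi)\subseteq\mathfrak nB$. Let $\Phi^\circ$ denote $\Phi$ viewed over $R(y)$. Then $\Phi^\circ$ is admissible, and for $L=E$ or $P^\nu$,*
$$\delta(L(\varphi))\ge\delta(L(\Phi^\circ)).$$
*If equality holds, then $H_i(y;H_0(L(\Phi)))=0$ for all $i>0$.*

*Proof.* The prime $\mathfrak p=\mathfrak nB$ belongs to $\mathcal P$, with $e_{\mathfrak p}=1$ and $B_{\mathfrak p}=R(y)$. All terms in the second formula of Lemma 3.1 are nonnegative, which gives the inequality. If equality holds, the Koszul term vanishes, and Serre's criterion applies. ∎

## 4. Generic parameter matrices

For a system of parameters $a_1,\dots,a_d$ of $A$, consider the $r\times n$ *band matrix* $(a_{j-i+1})_{ij}$, where $a_t=0$ for $t\notin\{1,\dots,d\}$. It has rank $r$ modulo every prime other than $\mathfrak m$, so it is a parameter matrix. Thus parameter matrices exist for every $r$.

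Fix generators $x_1,\dots,x_\mu$ of $\mathfrak m$. With indeterminates $X=(X_{ijt})$, define the $r\times n$ matrix
$$\gamma_r=\Big(\sum_{t=1}^\mu x_tX_{ijt}\Big)_{ij}.$$

**Lemma 4.1.** *The matrix $\gamma_r$ is a parameter matrix over $A(X)$. Put $c_r(\nu)=\delta(P^\nu(\gamma_r))$. If $\varphi$ is a parameter matrix with $r$ rows over $A$, or over any $A(Z)$, then $\delta(P^\nu(\varphi))\ge c_r(\nu)$.*

*Proof.* Let $R=A(Z)$, with $Z$ possibly empty, and write $\varphi_{ij}=\sum_tx_t\varphi_{ijt}$. Apply Proposition 3.3 to $\varphi+\gamma_r$, with $y=X$. It shows that $\varphi+\gamma_r$ is admissible over $R(X)$ and that $\delta(P^\nu(\varphi))\ge\delta(P^\nu(\varphi+\gamma_r))$.

The automorphism $X_{ijt}\mapsto X_{ijt}-\varphi_{ijt}$ of $R(X)$ carries $\varphi+\gamma_r$ to $\gamma_r$. Since $A(X)\to R(X)$ preserves lengths, both assertions follow. ∎

For $r\ge2$, take further indeterminates $u_1,\dots,u_r,v_1,\dots,v_n$. In the rest of this section and in Section 5, put
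$$C=A[u,v,X],\qquad\Phi=(u_iv_j)_{ij}+\gamma_r,$$
and let $\Phi^\circ$ be $\Phi$ viewed over $A(u,v,X)$. Modulo $\mathfrak m$, the matrix $\Phi$ has rank one. Hence $I(\Phi)\subseteq\mathfrak mC$.

**Proposition 4.2.** *For $r\ge2$ and $\nu\ge1$,*
$$c_r(\nu)\ \ge\ \delta(P^\nu(\Phi^\circ))\ \ge\ \sum_{j=1}^\nu c_{r-1}(j).$$

*Proof.* The first inequality is Proposition 3.3 with $R=A(X)$ and $y=(u,v)$. The admissible matrix $\Phi^\circ$ has rank one over the residue field. It is therefore equivalent to $1\oplus\psi$, where $\psi$ is a parameter matrix with $r-1$ rows. Lemmas 2.1(3) and 4.1 give the second inequality. ∎

## 5. The sharp gap

Write $c_r=c_r(1)$. By Proposition 4.2, $c_1\le c_2\le\cdots$. The following is the main step.

**Proposition 5.1.** *If $r\ge2$ and $c_r=c_{r-1}$, then $c_r\in(d-1)\mathbb Z$.*

*Proof.* Put $c=c_r=c_{r-1}$. Let $L=P^1(\Phi)$, a complex over the polynomial ring $C$, and put $H_j=H_j(L)$. By Proposition 4.2,
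$$\delta(P^1(\Phi^\circ))=c.\tag{7}$$

**Step 1. For $j\ge1$, a power of $\mathfrak m$ kills $H_j$.**

After inverting $x_t$, we may replace the variables $X_{ijt}$, for this $t$, by the entries $\Phi_{ij}$. So $\Phi$ becomes a matrix of indeterminates, and $(H_j)_{x_t}=0$ by Lemma 2.1(2). This holds for every $t$, and $H_j$ is finitely generated.

**Step 2. A multigrading.**

Let $\Gamma$ be the free abelian group with basis $f_1,\dots,f_r,g_1,\dots,g_n,\eta$. Give $A$ degree $0$ and set
$$\deg X_{ijt}=g_j-f_i,\qquad\deg u_i=\eta-f_i,\qquad\deg v_j=g_j-\eta.$$
Give the basis vectors of $F=C^r$ and $G=C^n$ the degrees $f_i$ and $g_j$. Then $\Phi$ preserves degrees, so $L$ and the $H_j$ are $\Gamma$-graded.

This grading is positive, since the homomorphism $f_i\mapsto0$, $\eta\mapsto1$, $g_j\mapsto2$ gives every variable positive weight. Hence finitely generated graded modules over $\overline C=k[u,v,X]$ have finite minimal graded free resolutions. Write $b_{i,\alpha}$ for their graded Betti numbers, and define
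$$m_\alpha=\sum_{j\ge1}\ \sum_{i,p\ge0}(-1)^{j-1+i}\,b_{i,\alpha}(\mathfrak m^pH_j/\mathfrak m^{p+1}H_j),\qquad\theta=\sum_{\alpha\in\Gamma}m_\alpha\,\alpha\in\Gamma.$$
The sums are finite by Step 1.

Let $\kappa$ be any function that is additive on short exact sequences of finitely generated graded $C$-modules killed by a power of $\mathfrak m$. By the definition of $m_\alpha$,
$$\sum_{j\ge1}(-1)^{j-1}\kappa(H_j)=\sum_\alpha m_\alpha\,\kappa(\overline C(-\alpha)).\tag{8}$$
Taking $\kappa$ to be the length after localization at $\mathfrak mC$, and using (7), gives $\sum_\alpha m_\alpha=c$.

**Step 3. The form of $\theta$.**

Permuting the row indices and the column indices gives an $A$-algebra automorphism of $C$, together with semilinear automorphisms of $F$ and $G$ that commute with $\Phi$. It also gives an automorphism $\pi$ of $\Gamma$ fixing $\eta$. The induced semilinear automorphism of $H_j$ carries degree $\alpha$ to degree $\pi\alpha$. Thus $m_{\pi\alpha}=m_\alpha$, and there are integers $a,b,b'$ with
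$$\theta=a\sum_if_i+b\sum_jg_j+b'\eta.$$

Let $\sigma:\Gamma\to\mathbb Z$ send every basis element to $1$. All variables have $\sigma$-weight $0$. Each $L_j$ is concentrated in $\sigma$-weight $1$. This is clear for $j\le1$, and for $j\ge2$ formula (2) gives the weight $(r+j-1)-(j-2)-r=1$. Hence $m_\alpha=0$ unless $\sigma(\alpha)=1$, and so
$$c=\sigma(\theta)=ar+bn+b'.\tag{9}$$

**Step 4. A vanishing criterion.**

Let $w:\Gamma\to\mathbb Z$ be a homomorphism. Let $y$ be the variables of nonzero $w$-weight, let $Z$ be the remaining variables, and put $R=A(Z)$. The ring $R[y]$ is a localization of $C$ at elements of $w$-weight $0$, so it is $\mathbb Z$-graded with $R$ in weight $0$. Let $\varphi_w$ be the matrix over $R$ obtained from $\Phi$ by setting $y=0$.

*Claim. Suppose that $\varphi_w$ is admissible, that $\delta(P^1(\varphi_w))=c$, and that the homology of $P^1(\varphi_w)$ is concentrated in $w$-weight $0$. Then $w(\theta)=0$.*

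For a finitely generated graded $C$-module $H$, put $H'=H\otimes_CR[y]$. If $H'/yH'$ has finite length, define
$$\kappa(H)=\sum_{i\ge0}\sum_{q\in\mathbb Z}(-1)^i\,q\,\ell_R\big(H_i(y;H')_q\big).$$
This function is additive. It is defined on modules killed by a power of $\mathfrak m$, and also on $H_0$, because $\varphi_w$ is admissible. We have $\kappa(\overline C(-\alpha))=w(\alpha)$. Thus (8) gives
$$w(\theta)=\sum_{j\ge1}(-1)^{j-1}\kappa(H_j).$$

As in (5), there is a spectral sequence $H_i(y;H_j')\Rightarrow H_{i+j}(P^1(\varphi_w))$, and it respects weights. Its abutment is concentrated in weight $0$, so $\sum_{j\ge0}(-1)^j\kappa(H_j)=0$. Therefore $w(\theta)=\kappa(H_0)$.

By (7) and the hypothesis, equality holds in Proposition 3.3 for $R$, $y$ and $\Phi$. Hence $H_i(y;H_0')=0$ for $i>0$. Here localization at $(\mathfrak m,y)$ changes nothing, since these Koszul homology modules are killed by $y$. Finally, $H_0(y;H_0')=\operatorname{coker}\varphi_w$ has weight $0$. So $\kappa(H_0)=0$, which proves the claim.

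**Step 5. Two choices of $w$.**

First let $w(\eta)=1$, and let $w$ vanish on the other basis elements. Then $y=(u,v)$ and $\varphi_w=\gamma_r$. We have $\delta(P^1(\gamma_r))=c_r=c$, and this whole complex has weight $0$. The claim gives $b'=0$.

Next let $w(f_1)=w(g_1)=w(\eta)=1$, and let $w$ vanish on the other basis elements. The variables of weight $0$ are $u_1$, $v_1$, the $X_{11t}$, and the $X_{ijt}$ with $i,j\ge2$. Thus
$$\varphi_w=\Big(u_1v_1+\sum_tx_tX_{11t}\Big)\oplus\gamma_{r-1},$$
and the first block is a unit of $R$. By Lemma 2.1(3), $\delta(P^1(\varphi_w))=c_{r-1}=c$. By Lemma 2.1(4), the homology has weight $0$. The claim gives $a+b+b'=0$.

Hence $b'=0$ and $a=-b$. Now (9) gives $c=b(n-r)=b(d-1)$. ∎

**Proof of the inequality in Theorem A.** Suppose that $A$ is not Cohen–Macaulay. Then $c_1\ge1$, because $c_1=\ell(A(X)/Q)-e(Q)$ for a parameter ideal $Q$ of the non-Cohen–Macaulay ring $A(X)$.

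If $c_1<c_2<\dots<c_r$, then $c_r\ge r$. Otherwise, by Proposition 5.1, some $c_j$ with $j\le r$ is a positive element of $(d-1)\mathbb Z$. This is impossible if $d=1$, and it gives $c_r\ge d-1$ if $d\ge2$.

Finally, $\ell(F/N)-e(F/N)\ge c_r$ by (6) and Lemma 4.1. ∎

Sharpness is proved in Section 8.

## 6. Proof of Theorem B

We may assume that $A$ is complete. Let $\varphi$ be a parameter matrix with image $N$, and put $W_\nu=S_\nu/N^\nu$. Put $\overline A=A/U$, and let $\overline N$ be the image of $N$ in $\overline A^{\,r}$. It is a parameter module.

Choose $p$ with $\mathfrak m^pF\subseteq N$. Then $\mathfrak m^{p\nu}S_\nu\subseteq N^\nu\subseteq\mathfrak m^\nu S_\nu$, so
$$\binom{\nu+r-1}{r-1}\ell(U/\mathfrak m^\nu U)\le\ell(U\otimes W_\nu)\le\binom{\nu+r-1}{r-1}\ell(U/\mathfrak m^{p\nu}U).\tag{10}$$
Since $\dim U<d$, the right side is $O(\nu^{n-1})$. There is an exact sequence
$$H_1(P^\nu(\varphi)\otimes\overline A)\to U\otimes W_\nu\to W_\nu\to\overline A\otimes W_\nu\to0.\tag{11}$$
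It follows that $N$ and $\overline N$ have the same multiplicity, and that $\Delta_N(\nu)\ge\Delta_{\overline N}(\nu)$.

**(1)** By the last inequality, we may assume that $A$ is complete, unmixed and not Cohen–Macaulay. In particular, $d\ge2$.

The ring $A(X)$ is then also unmixed. Indeed, it is a quotient of a regular local ring. Its associated primes are the ideals $\mathfrak pA(X)$ with $\mathfrak p\in\operatorname{Ass}A$, all of dimension $d$. For quotients of Cohen–Macaulay local rings, this property passes to the completion [BH, Theorem 2.1.15].

Let $Q\subset A(X)$ be the parameter ideal generated by the entries of $\gamma_1$. The theorem of [G1] (see also [G2, Theorem 3.1]) states that an unmixed local ring with a parameter ideal $Q$ satisfying $e_1(Q)=0$ is Cohen–Macaulay. Since $A(X)$ is not Cohen–Macaulay, $e_1(Q)\ne0$. Lemma 2.2 now gives $c_1(\nu)\ge\binom{\nu+d-2}{d-1}$.

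For $r\ge2$, Proposition 4.2 and induction on $r$ give
$$c_r(\nu)\ge\sum_{j=1}^\nu\binom{j+n-3}{n-2}=\binom{\nu+n-2}{n-1}.$$
Finally, $\Delta_N(\nu)\ge c_r(\nu)$ by (6) and Lemma 4.1.

**(2)** Suppose that $\overline A$ is Cohen–Macaulay. By Lemma 2.1(2), the complex $P^\nu(\varphi)\otimes\overline A$ is acyclic. Thus $\Delta_{\overline N}=0$, and (11) gives
$$\Delta_N(\nu)=\ell(U\otimes W_\nu).$$
If $s=\dim U\ge0$, then (10) shows that this function has degree $s+r-1$.

The $s$-dimensional module $\operatorname{gr}_{\mathfrak m}(U)$ is generated in degree $0$, so some element of degree $0$ generates a submodule of dimension $s$. Counting monomials as in Lemma 2.2 gives $\ell(U/\mathfrak m^\nu U)\ge\binom{\nu+s-1}{s}$. The stated bound follows from (10).

**(3)** We have $e_1(F/N)=0$ exactly when the polynomial that eventually agrees with $\Delta_N$ has degree less than $n-1$. By (1), this forces $\overline A$ to be Cohen–Macaulay. When $\overline A$ is Cohen–Macaulay, the proof of (2) shows that the degree is $\dim U+r-1$. This is less than $n-1$ exactly when $\dim U\le d-2$.

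Since Cohen–Macaulay rings are unmixed, the case $U=0$ gives the conjecture. ∎

## 7. Proof of Theorem C

Let $L$ be $P^\nu$ or $E$, with the corresponding numbers $\beta_j$ from Theorem C. Put $\beta_0=\binom{\nu+r-1}{r-1}$ for $P^\nu$, and $\beta_0=1$ for $E$. By (6), the theorem concerns $\delta(L(\varphi))$ for parameter matrices $\varphi$.

**Lemma 7.1.** *For the zero matrix over $\mathbb Z$, the group $H_j(L(0))$ is free of rank $\beta_j$. Moreover, $\sum_{j=0}^d(-1)^j\beta_j=0$.*

*Proof.* The complex $E(0)$ has zero differentials, and its terms have the stated ranks.

In $P^\nu(0)$, the maps $P_2^\nu\to P_1^\nu\to P_0^\nu$ vanish, which settles $j=0,1$. The other differentials preserve the index $a$ in (2) and are Koszul differentials on $Y_1,\dots,Y_n$. For fixed $a$, we therefore get a truncated Koszul complex with homology only at $j=a+2$. This homology is
$$D_{j-2}(F^*)\otimes\operatorname{im}\Big({\textstyle\bigwedge^{p+1}}G\otimes\operatorname{Sym}^{\nu-1}G\to{\textstyle\bigwedge^p}G\otimes\operatorname{Sym}^\nu G\Big),\qquad p=r+j-2.$$
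The image is the Schur module of the hook $(\nu,1^p)$, which is free of rank $\binom{\nu+n-1}{\nu+p}\binom{\nu+p-1}{p}$. This gives $\beta_j$.

The alternating sum of the ranks of the terms of $L$ is zero, since $L(1_r\mid0)$ is exact. The last assertion follows. ∎

**Boundedness implies that $A$ is generalized Cohen–Macaulay.** Let $Q=(a_1,\dots,a_d)$ be a parameter ideal, and let $\varphi$ be its band matrix. We claim that
$$\delta(L(\varphi))\ge\ell(A/Q)-e(Q).$$
For $r=1$, this follows from Lemma 2.2. For $r\ge2$, add an indeterminate $y$ to the first $r-1$ diagonal entries of $\varphi$. Over $A(y)$, column operations turn the resulting matrix into $1_{r-1}\oplus(a_1,\dots,a_d)$. The claim then follows from Proposition 3.3 and Lemmas 2.1(3) and 3.2.

So boundedness in rank $r$ implies $\sup_Q(\ell(A/Q)-e(Q))<\infty$. By [STC], this condition characterizes generalized Cohen–Macaulay rings.

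**The upper bound.** Let $A$ be generalized Cohen–Macaulay, and let $\varphi$ be any parameter matrix. Put $T=\tau^{<d}\mathbf R\Gamma_{\mathfrak m}(A)$. Tensor the triangle
$$T\to\mathbf R\Gamma_{\mathfrak m}(A)\to H^d_{\mathfrak m}(A)[-d]$$
with $L(\varphi)$. The middle term becomes quasi-isomorphic to $L(\varphi)$, whose homology has finite length. The last term becomes a complex in homological degrees $\le0$. Therefore
$$H_p(L(\varphi))\cong H_p(L(\varphi)\otimes T)\qquad(p\ge1).\tag{12}$$

We have $L(\varphi)\otimes k=L(0)\otimes_{\mathbb Z}k$. By Lemma 7.1, $L(\varphi)$ is therefore homotopy equivalent to a minimal free complex with ranks $\beta_j$. So there is a spectral sequence converging to the homology of $L(\varphi)\otimes T$ whose first page has the terms $H^i_{\mathfrak m}(A)^{\beta_j}$, for $i<d$, in total degree $j-i$.

On each page, consider the sum $\sum_{p\ge1}(-1)^{p-1}\lambda_p$, where $\lambda_p$ is the length in total degree $p$. Passing to the next page lowers this sum by the length of the image of the differential leaving total degree $1$. On the first page, the sum is the right side of (1). On the last page, it is $\delta(L(\varphi))$, by (12). This proves (1).

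**Equality.** Suppose that $T$ is represented by a complex of $A/\mathfrak m^q$-modules, and that $\varphi$ has entries in $\mathfrak m^q$. Then Lemma 7.1 gives
$$L(\varphi)\otimes_AT=L(0)\otimes_{\mathbb Z}T\simeq\bigoplus_jT[j]^{\beta_j}.$$
By (12), equality holds in (1).

Such a $q$ always exists. Indeed, $T$ is represented by a bounded complex of $\mathfrak m$-power torsion modules with finitely generated cohomology. Working down from the top degree, choose in each degree finitely many cocycles generating the cohomology. Add preimages of generators of the coboundaries that lie in the submodule already chosen in the next degree. This gives a quasi-isomorphic subcomplex of modules of finite length.

If $A$ is Buchsbaum, we may take $q=1$. This is Schenzel's criterion [Sc, Theorem 2.3]: $A$ is Buchsbaum if and only if $T$ is quasi-isomorphic to a complex of $k$-vector spaces. See [MQ] for this formulation. ∎

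## 8. Sharpness

Both of the following rings are Buchsbaum by Schenzel's criterion, and neither is Cohen–Macaulay. We apply Theorem C and the relation $\sum_j(-1)^j\beta_j=0$.

**Example 8.1.** Let $A=k[[t_1,\dots,t_d,z]]/(z^2,zt_1,\dots,zt_d)$. Its only nonzero local cohomology below degree $d$ is $H^0_{\mathfrak m}(A)=k$. The right side of (1) is $\beta_0$, so for every parameter module $N\subset A^r$,
$$\ell(F/N)-e(F/N)=r,\qquad\ell(A/I(N))-e(F/N)=1.$$

**Example 8.2.** For $d\ge2$, let $A=k[[s_1,\dots,s_d,t_1,\dots,t_d]]/(s_it_j:1\le i,j\le d)$. This ring is unmixed, and its only nonzero local cohomology below degree $d$ is $H^1_{\mathfrak m}(A)=k$. For every parameter module $N\subset A^r$,
$$\Delta_N(\nu)=\beta_1-\beta_0=\binom{\nu+n-1}{n-1}-\binom{\nu+r-1}{r-1}.$$
In particular, $\ell(F/N)-e(F/N)=d-1$ and $e_1(F/N)=-1$.

These two examples attain the bound of Theorem A for every $(d,r)$, which completes its proof.

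Example 8.1 also shows that the gap $1$ in the Fitting ideal inequality of [HH1] cannot be enlarged for any $(d,r)$. Example 8.2 shows that the coefficient $1$ of $\binom{\nu+n-2}{n-1}$ in Theorem B(1) is optimal for all $d\ge2$ and $r\ge1$. For $d=2$, it gives equality in Theorem B(1) for every $\nu$.
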